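\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{abstheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\su}{\subseteq}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The ordinal of a regressive Ramsey number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coloring $c$ of finite sets of natural numbers is \emph{regressive} if
$c(e)\le\min e$. A \emph{pattern} is a finite list of equations between the colors
of sets with a common least element. One example is the pattern $K^n_k$ of a
$k$-element set which is min-homogeneous for $n$-tuples. Let $\nu_F(m)$ be the
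least $N$ such that every regressive coloring of $[m,N]$ contains the pattern $F$.

It is known that some of these functions are primitive recursive and that others
grow faster than Ackermann's function. We classify all of them.

\begin{abstheorem}
From every pattern $F$, of any dimension, one can compute an ordinal
$\gamma(F)<\eps_0$ such that $\nu_F$ lies between two length functions for
sequences descending below $\gamma(F)$, one controlled by a root and the other by
an elementary function. Every ordinal below $\eps_0$ occurs. For $n\ge3$ and
$k\ge n+2$, the ordinal of $K^n_k$ is a tower of $n-1$ omegas with top exponent
$k-n-1$.
\end{abstheorem}

In particular $\nu_F$ has a primitive recursive bound if $\gamma(F)<\omega^\omega$,
and is at least Ackermannian otherwise. One explicit family of colorings gives the
lower bound for all patterns.
\end{abstract}

\maketitle

\section{Introduction}

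This paper is about colorings of finite sets of natural numbers in which the
number of available colors grows with the least element of the set. We write
$[m,N]=\{m,\dots,N\}$ and $[k]=[1,k]$. Given $w_1<\dots<w_k$ and $e\su[k]$, we
put $w_e=\{w_i:i\in e\}$.

\begin{definition}
A \emph{pattern} $F$ on $[k]$, where $k\ge1$, is a set of equations $e\equiv e'$,
in each of which $e$ and $e'$ are nonempty subsets of $[k]$ with the same size and
the same least element. It has \emph{dimension} $n$ if all these sets have at most
$n$ elements. A \emph{copy} of $F$ in a coloring $c$ is a sequence
$w_1<\dots<w_k$ with $c(w_e)=c(w_{e'})$ for every equation $e\equiv e'$ of $F$.

A coloring $c$ is \emph{$g$-regressive} if $c(e)\le g(\min e)$ for all $e$. Let
$\nu_{F,g}(m)$ be the least $N$ such that every $g$-regressive coloring of the
nonempty subsets of $[m,N]$ of size at most $n$ contains a copy of $F$.
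\end{definition}

Every ordered hypergraph gives a pattern, which asks that edges with the same least
vertex have the same color. The complete $n$-uniform hypergraph on $[k]$ gives the
pattern $K^n_k$, whose copies are the min-homogeneous sets of size $k$.

Kanamori and McAloon \cite{km} proved that the numbers $\nu_{K^n_k,\id}(m)$ exist,
and that Peano arithmetic does not prove this. For pairs they are Ackermannian in
$k$ \cite{km,ks}, and Caicedo \cite{cai} found their rate of growth for each fixed
$k$. Kojman and Omri \cite{ko} (see also \cite{klow}) asked how slowly $g$ may grow
before the Ackermannian behavior disappears, and located the threshold at the
roots $u^{1/t}$. Carlucci, Lee and Weiermann \cite{clw} found the corresponding
thresholds for $n$-tuples.

These results vary the coloring and keep the target a clique. We ask what it is
about the target that makes a Ramsey number Ackermannian, or larger still, and
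exactly how large the number is. The answer is measured by descending sequences of
ordinals.

The \emph{norm} of an ordinal below $\eps_0$ is read off its Cantor normal form:
$|0|=0$ and $|\omega^{\beta_1}+\dots+\omega^{\beta_r}|=\sum_i(1+|\beta_i|)$ when
$\beta_1\ge\dots\ge\beta_r$.

\begin{definition}
For $\gamma<\eps_0$ and $h:\N\to\N$, let $L^h_\gamma(m)$ be the largest $N$ for
which there are ordinals
\[
\gamma>\beta_m>\beta_{m+1}>\dots>\beta_N,\qquad |\beta_u|\le h(u)
\text{ for all }u\in[m,N].
\]
The empty sequence is allowed, with $N=m-1$. We call $h$ the \emph{control}.
\end{definition}

The maximum exists by K\H onig's lemma. The functions $L^{\id}_\gamma$ are the
norm-based form of the Hardy hierarchy \cite{bcw}.

Put $\rho_t(u)=\lfloor u^{1/t}\rfloor$, $2_0(u)=u$ and $2_{r+1}(u)=2^{2_r(u)}$.
Only rates of growth matter here, so we call a function \emph{elementary} if it is
weakly increasing and bounded by some $2_r$. We call $g$ \emph{moderate} if it is
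bounded by some $2_r$ and is eventually at least some $\rho_t$. Finally,
$\omega_0(\alpha)=\alpha$ and $\omega_{r+1}(\alpha)=\omega^{\omega_r(\alpha)}$.

\begin{theorem}\label{main}
There is a computable map $F\mapsto\gamma(F)$ from patterns onto $\eps_0$ with the
following property. For every pattern $F$ and every moderate $g$ there are $t\ge1$
and an elementary function $h$ such that, for all large $m$,
\[
L^{\rho_t}_{\gamma(F)}(m)\;<\;\nu_{F,g}(m)\;\le\;L^{h}_{\gamma(F)}(m+1).
\]
Moreover $\gamma(K^2_k)=\omega^{k-2}$ for $k\ge2$, and
\[
\gamma(K^n_k)=\omega_{n-1}(k-n-1)\qquad\text{for } n\ge3,\ k\ge n+2 .
\]
\end{theorem}

The same ordinal appears on both sides. To interpret it we use the classical
description of the provably total functions of $I\Sigma_j$ (see
\cite{kso,bcw,fs}). For $j=1$ these are the primitive recursive functions.

\begin{fact}\label{classical}
Let $j\ge1$. If $\gamma<\omega_j(\omega)$ and $h$ is elementary, then $L^h_\gamma$
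is bounded by a provably total function of $I\Sigma_j$. For a suitable elementary
$h$, the function $L^h_{\omega_j(\omega)}$ eventually dominates every provably
total function of $I\Sigma_j$.
\end{fact}

We shall deduce that $\nu_{F,g}$ is either bounded by a provably total function of
$I\Sigma_j$ or eventually dominates all of them, and that one can decide from $F$
which is the case. For example, min-homogeneous sets of size $5$ for triples are
already Ackermannian in $m$. If all the exponents in the normal form of $\gamma(F)$
are infinite, then $\nu_{F,g}$ and $L^{\id}_{\gamma(F)}$ agree up to an elementary
change of argument. For cliques, the height of the tower of omegas is known from
\cite{km,clw}. We know of no earlier determination of its top exponent for $n\ge3$,
and of no earlier classification of general patterns.

The proof views a descending sequence as a battle with a hydra of Kirby and Paris
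\cite{kp}, and assigns to each tuple one of finitely many \emph{types}. Coloring by
types gives the lower bounds. This continues the stepping-up method of Erd\H os,
Hajnal and Rado \cite{ehr} and its ordinal versions \cite{kso,ln}. For pairs it is
essentially the coloring of Kojman and Shelah \cite{ks}. The main new step is the
converse, Lemma~\ref{thin}: every coloring becomes a function of the type on a
smaller battle \emph{with the same hydra}, so nothing is lost in the ordinal. The
reduction of colorings of ordinals to finitely many types goes back to Specker
\cite{sp}. For pairs, the grouping arguments of \cite{py,ky} are close in spirit.
The padding in Lemma~\ref{control} is Friedman's device for slowing down a
descending sequence (see \cite{w}).

The last subsection closes the gap which \cite{ko} left between
$\lg u/(f(u)\lg\lg u)$ and $(\lg u)/s$ for homogeneous sets. This is a short
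consequence of recent lower bounds for multicolor Ramsey numbers \cite{oai,ym}.

One limitation should be stated. When $\gamma(F)<\omega^\omega$ the two controls in
Theorem~\ref{main} are not interchangeable, so the theorem does not give the exact
level of $\nu_{F,g}$ among the primitive recursive functions. By
Lemma~\ref{control}, changing the control costs at most a factor $\omega^{4t}$ on
the left of $\gamma(F)$.

\section{The Results}

\subsection{Hydras and Types}

A \emph{hydra} is a finite ordered rooted forest. We identify the ordinal
$\omega^{\beta_1}+\dots+\omega^{\beta_r}$, in normal form, with the forest of $r$
trees whose $i$-th tree consists of a root with the forest $\beta_i$ above it. Its
number of nodes is then its norm. A \emph{subforest} is a set of nodes closed under
taking parents. The \emph{head} of a nonempty hydra $H$ is its last node in
preorder. There are two kinds of \emph{moves}.
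\begin{itemize}
\item If the head is a root, delete it. We say that the head is \emph{emitted}.
\item If the head has a parent $p$, choose $x\ge1$, delete the head, and replace
the subtree rooted at $p$ by $x$ adjacent \emph{replicas} of it. This is a
\emph{chop} with \emph{replication} $x$, and the result is denoted by $H[x]$.
\end{itemize}
In both cases there is a map $\pi$ from the new hydra to the old one, sending each
node to the node it came from. It preserves parents. A node \emph{descends} from
its images under compositions of these maps.

Moves take ordinals to smaller ordinals. An emission takes $\beta+1$ to $\beta$.
For a limit $\beta$, the ordinals $\beta[x]$ increase strictly with $x$ and have
supremum $\beta$, and $|\beta[x]|\le x|\beta|$. By induction on $\beta$ we get:

\begin{claim}\label{reach}
If $\beta'<\beta$, then some sequence of moves ending with an emission leads from
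$\beta$ to $\beta'$. \qed
\end{claim}

A \emph{battle} on $H$ is a sequence $H=H_0,H_1,\dots,H_\ell=\emptyset$ in which
move $t$ leads from $H_t$ to $H_{t+1}$. From now on $H$ is always an ordinal. The
\emph{vertices} of the battle are the emitted nodes, in order of emission. The
hydra \emph{following} a vertex is the one left just after its emission. Since
every move acts on the last tree, the vertices which descend from one tree of $H_t$
are consecutive.

\begin{definition}
Let $e$ be a set of vertices. Define the \emph{supports} $S_t=S_t(e)\su H_t$
backwards, starting from $S_\ell=\emptyset$.
\begin{itemize}
\item If move $t$ emits $v$, let $S_t=\pi(S_{t+1})\cup(e\cap\{v\})$.
\item If move $t$ is a chop with replication $x$, let $I_t(e)\su[x]$ be the set of
replicas which meet $S_{t+1}$. Let $S_t$ be $\pi(S_{t+1})$, together with the head
of $H_t$ if $|I_t(e)|\ge2$.
\end{itemize}
Move $t$ is \emph{essential} for $e$ if the head of $H_t$ lies in $S_t$. Its
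\emph{record} is then the isomorphism class of the map $\pi:S_{t+1}\to S_t$ between
ordered forests.

Suppose that no member of $e$ is emitted before move $t$. The \emph{type of $e$ at
stage $t$} consists of the set $S_t(e)\su H_t$ and the list of records of the
essential moves from $t$ on. The \emph{initial type} is the type at stage $0$.
\end{definition}

By backward induction every $S_t$ is a subforest. At an inessential move, $\pi$ is
an isomorphism of $S_{t+1}$ onto $S_t$. Ordered forests have no nontrivial
automorphisms, so consecutive records fit together in just one way. In particular,
the type of $e$ tells us from which root of $H_t$ each member of $e$ descends. The
type of a single vertex contains exactly this information.

\begin{claim}\label{count}
For each $j$ there is a constant $C_j$ such that, over all battles on a hydra $H$,
the sets of at most $j$ vertices have at most $C_j(|H|+1)^j$ initial types.
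\end{claim}

\begin{proof}
Let $|e|\le j$ and read the battle backwards. An essential emission adds one root
to the support. An essential chop merges at least two nodes of some depth $d$ and
adds one node of depth $d+1$. Hence $|S_t|\le j$ for all $t$, and there are at most
$(|H|+1)^j$ possibilities for $S_0$.

Give a node of depth $d$ the weight $j+1-d$, where roots have depth $1$. All
weights in a support are positive. The total weight starts at $0$, rises by $j$ at
each of at most $j$ emissions, and drops at each essential chop. So there are at
most $j^2+j$ records, each taken from a finite set which depends only on $j$.
\end{proof}

\begin{claim}\label{step}
Fix $H$ and the first move of a battle on $H$. The following hold for every set $e$
of vertices, by rules which do not depend on the rest of the battle.
\begin{enumerate}
\item If the move emits $v$, then the initial type of $e$ determines, and is
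determined by, the truth value of ``$v\in e$'' together with the type of
$e\setminus\{v\}$ at stage $1$.
\item If the move is a chop, then the type of $e$ at stage $1$ determines, and is
determined by, the initial type of $e$ together with $I_0(e)$. The initial type
determines $|I_0(e)|$, which is at most $|e|$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (1), and the passage from stage $1$ to stage $0$ in (2), are immediate from
the definition. For the converse let $p$ be the parent of the head.

If the head is not in $S_0$, then $|I_0(e)|$ is $1$ or $0$ according as $p\in S_0$
or not. The set $S_1$ is obtained by lifting the part of $S_0$ at and above $p$ to
the replica named by $I_0(e)$, and the list of records is unchanged.

If the head is in $S_0$, the first record describes the map $S_1\to S_0$. The
preimages of $p$ are, in order, the roots of the replicas named by $I_0(e)$. This
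locates every node of $S_1$ in $H_1$. The remaining records form the list at
stage $1$.
\end{proof}

We also need to pass from a battle to a smaller one.

\begin{definition}
Given a battle $(H_t)$, choose subforests $K_t\su H_t$ as follows, starting with
any subforest $K_0$. At an emission put $K_{t+1}=\pi^{-1}(K_t)$. At a chop choose a
nonempty set $Y_t$ of replicas, which must be a singleton if the head of $H_t$ is
not in $K_t$. Let $K_{t+1}$ be $\pi^{-1}(K_t)$ without the nodes in replicas
outside $Y_t$. The sequence $(K_t)$ is a \emph{sub-battle}. It is a
\emph{restriction} to $K_0$ if $Y_t$ contains all replicas whenever the head of
$H_t$ is in $K_t$.
\end{definition}

If the head of $H_t$ is in $K_t$, then it is also the head of $K_t$, and
$K_{t+1}$ arises from $K_t$ by an emission or by a chop with replication $|Y_t|$.
Otherwise $\pi:K_{t+1}\to K_t$ is an isomorphism. We omit the steps of this second
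kind and regard $(K_t)$ as a battle on $K_0$. Its vertices are among those of
$(H_t)$.

\begin{claim}\label{sub}
A set of vertices of a sub-battle has the same supports and the same records in the
sub-battle as in the original battle.
\end{claim}

\begin{proof}
We check $S_t(e)\su K_t$ by backward induction. Emissions are clear. At a chop,
$S_{t+1}\su K_{t+1}$ gives $\pi(S_{t+1})\su K_t$ and $I_t(e)\su Y_t$. If
$|I_t(e)|\ge2$ then $|Y_t|\ge2$, so the head is in $K_t$. Thus every essential move
is a move of the sub-battle, and the recursions which define the supports in the
two battles coincide.
\end{proof}

\begin{definition}
For a nonempty set $e$ of vertices, let $\tau(e)$ be the type of
$e\setminus\{\min e\}$ at the stage just after $\min e$ is emitted. A
\emph{$\tau$-copy} of a pattern is a copy in the coloring $\tau$.
\end{definition}

The next lemma shows that passing from $\delta$ to $\omega^\delta$ raises the
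dimension by one. Call vertices $w_1<\dots<w_{k+1}$ a \emph{comb} if, for each
$i\le k$, the vertices $w_{i+1},\dots,w_{k+1}$ all descend from one tree of the
hydra following $w_i$. If this tree is $\omega^\delta$ for $i=1$, we call $\delta$
the \emph{exponent} of the comb. Write $e^-=e\setminus\{\max e\}$.

\begin{lemma}\label{comb}
A comb $w_1<\dots<w_{k+1}$ with exponent $\delta$ gives a battle on $\delta+1$ and
vertices $\lambda_1<\dots<\lambda_k$ of it, with $\lambda_1$ its first vertex, such
that
\begin{equation}\label{eq:comb}
\tau(w_e)=\tau(w_{e'})\iff\tau(\lambda_{e^-})=\tau(\lambda_{(e')^-})
\end{equation}
whenever $e,e'\su[k+1]$ have at least two elements and $\min e=\min e'$.
Conversely, every such battle and sequence of vertices arises from a comb in which
the hydra following $w_1$ is exactly $\omega^\delta$.
\end{lemma}

\begin{proof}
After $w_1$, follow the root from which $w_{k+1}$ descends, and watch the forest
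above it. A chop whose head is a child of this root acts on the forest as an
emission. A chop higher up in this tree acts on it as a chop, and other moves leave
it unchanged. So we obtain a battle on $\delta$. Prefix it with the emission of one
new vertex $\lambda_1$.

For $2\le i\le k$, let $\lambda_i$ be the head whose chop sends $w_i$ and $w_{k+1}$
to different trees. By the definition of a comb, this chop occurs after $w_{i-1}$
is emitted, and it sends all of $w_{i+1},\dots,w_{k+1}$ to one replica. That
replica is untouched until $w_i$ has been emitted. So when $w_i$ is emitted, the
forest which we watch is the hydra following $\lambda_i$.

Let $e=\{i_0<\dots<i_r\}$ with $r\ge1$. By backward induction, the support of
$\{w_{i_1},\dots,w_{i_r}\}$ just after $w_{i_0}$ consists of the root which we
follow, and above it the support of $\{\lambda_{i_1},\dots,\lambda_{i_{r-1}}\}$
just after $\lambda_{i_0}$. The essential moves correspond as follows. An essential
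chop for the $\lambda$'s is an essential chop for the $w$'s. The emission of
$\lambda_{i_s}$ becomes a chop in which the support meets two replicas, the later
one in its root only, and this is followed by the emission of $w_{i_s}$. The last
essential move emits $w_{i_r}$. Hence the two types determine each other, which is
\eqref{eq:comb}.

For the converse, start with $\omega^\delta+1$ and emit $w_1$. Then play the given
moves which follow $\lambda_1$ above the root. Turn the emission of each
$\lambda_i$, $i\ge2$, into a chop with replication $2$, and every other emission
into a chop with replication $1$. After the chop of $\lambda_i$, play out the later
replica with replication $1$ throughout. It emits a single vertex, which is $w_i$.
Then resume in the remaining replica. The last move emits $w_{k+1}$.
\end{proof}

Let $U_k$ be the pattern of all admissible equations on $[k]$. By
Lemma~\ref{comb}, a $\tau$-copy of $U_k$ yields a $\tau$-copy of $U_{k+1}$. So
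every pattern has a $\tau$-copy in some battle, and the following definition makes
sense.

\begin{definition}
The ordinal $\gamma(F)$ is the least $\gamma$ such that some battle has a
$\tau$-copy of $F$ whose first vertex is followed by the hydra $\gamma$.
\end{definition}

\begin{claim}\label{mono}
For every $\gamma\ge\gamma(F)$ there is a $\tau$-copy of $F$ whose first vertex is
followed by $\gamma$.
\end{claim}

\begin{proof}
Insert moves from $\gamma$ to $\gamma(F)$ after the first vertex, using
Claim~\ref{reach}. By Claim~\ref{step}, sets which have equal types after the
inserted moves have equal types before them.
\end{proof}

\subsection{Min-Homogeneity}

Fix a pattern $F$ of dimension $n$ and a moderate function $g$, and put $j=n-1$.
Choose $r\ge2$ so that $Q=2_r$ satisfies $Q(u)>g(u)$ for all $u$. Note that
$Q(u+1)\ge Q(u)^2$. We begin with the upper bound.

\begin{definition}
A battle is \emph{above $m$} if its vertices are named, in increasing order, by
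integers larger than $m$. Let $h$ be positive and weakly increasing. The battle is
\emph{$h$-rich above $m$} if every chop has replication at least $h(z)$, where $z$
is the largest of $m$, the size of the hydra being chopped, and the vertices
emitted so far.
\end{definition}

A restriction of an $h$-rich battle is $h$-rich, since it keeps the replications
and can only lower the values of $z$.

Let $h^*(z)$ be the least $x$ with the following property: whenever the subsets of
$[x]$ of size at most $j$ are colored with $Q(z)^{C_j(z+1)^j}$ colors, there is a
set $Y\su[x]$ of size $h(z)$ on whose subsets the color depends only on the size.
Ramsey numbers of fixed dimension are bounded by towers of fixed height \cite{er}.
Therefore $h^*$ is elementary if $h$ is.

\begin{lemma}\label{thin}
Let $B$ be a battle on $H$ which is $h^*$-rich above $m$, and let $c$ color its
sets of at most $j$ vertices with at most $Q(m)$ colors. Then there is a battle
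$B'$ on the same hydra $H$, $h$-rich above $m$, whose vertices are among those of
$B$, such that for sets $e$ of at most $j$ vertices of $B'$:
\begin{enumerate}
\item $e$ has the same initial type in $B'$ as in $B$;
\item $c(e)$ depends only on this type.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of moves of $B$, for all $H$, $m$ and $c$. The empty
battle is trivial.

Suppose that the first move emits $v$. The rest of $B$ is $h^*$-rich above $v$.
Color its sets of vertices by
\[
c'(e)=\bigl(c(e),c(e\cup\{v\})\bigr)\ \text{ if }|e|<j,\qquad
c'(e)=\bigl(c(e),c(e)\bigr)\ \text{ if }|e|=j .
\]
This uses at most $Q(m)^2\le Q(v)$ colors. Apply the induction hypothesis to the
rest of $B$ and to $c'$, and prefix the emission of $v$ to the result. Both
conclusions follow from Claim~\ref{step}(1).

Suppose now that the first move is a chop with replication $x$. Then $x\ge h^*(z)$,
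where $z=\max(m,|H|)$. Apply the induction hypothesis to the rest of $B$ and to
$c$. This gives an $h$-rich battle $B_1$ on $H[x]$. Let $B''$ consist of the first
move of $B$ followed by $B_1$. By Claim~\ref{step}(2), initial types in $B''$ agree
with those in $B$, and there is a function $\chi$ with
\[
c(e)=\chi\bigl(\sigma(e),I_0(e)\bigr)
\]
for all sets $e$ of at most $j$ vertices of $B''$, where $\sigma(e)$ is the initial
type of $e$. Extend $\chi$ arbitrarily to all pairs $(\sigma,I)$ in which $\sigma$
is an initial type on $H$ of a set of at most $j$ vertices, $I\su[x]$ and
$|I|\le j$.

Color each such $I$ by the function $\sigma\mapsto\chi(\sigma,I)$. By
Claim~\ref{count} there are at most $Q(z)^{C_j(z+1)^j}$ colors. So there is
$Y\su[x]$ of size $h(z)$ such that, for $I\su Y$, this function depends only on
$|I|$.

Let $B'$ be the sub-battle of $B''$ which starts with all of $H$, keeps the
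replicas in $Y$ at the first move, and continues with a restriction of $B_1$. Its
first chop has replication $h(z)$ and the rest is $h$-rich, so $B'$ is $h$-rich.
Claim~\ref{sub} gives (1). Every set $e$ of vertices of $B'$ has $I_0(e)\su Y$, and
$|I_0(e)|$ is determined by $\sigma(e)$. This gives (2).
\end{proof}

One application of the lemma for each vertex of a fixed battle shows that an
arbitrary regressive coloring satisfies all the equations which $\tau$ satisfies
there.

\begin{lemma}\label{embed}
For every battle $B_0$ there is a positive elementary function $h$ with the
following property. Let $B$ be a battle on the same hydra which is $h$-rich above
some $m$, and let $c$ be a $g$-regressive coloring of its nonempty sets of at most
$n$ vertices. Then there is an increasing map $\phi$ from the vertices of $B_0$ to
those of $B$ such that
\begin{enumerate}
\item $\phi$ preserves the initial types of sets of at most $j$ vertices;
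\item if $e,e'$ have at most $n$ elements, $\min e=\min e'$ and
$\tau(e)=\tau(e')$, then $c(\phi(e))=c(\phi(e'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of moves of $B_0$. The empty battle is trivial. Let
$h_1$ be the function obtained for $B_0$ without its first move.

If $B_0$ begins by emitting $u$, take $h=h_1^*$. Then $B$ begins by emitting some
$v$. Apply Lemma~\ref{thin} to the rest of $B$ and to the coloring
$e\mapsto c(\{v\}\cup e)$, which has at most $g(v)+1\le Q(v)$ colors. We obtain a
battle which is $h_1$-rich above $v$. Map the rest of $B_0$ into it by the
induction hypothesis, and put $\phi(u)=v$. Property (1) follows from
Lemma~\ref{thin}(1) and Claim~\ref{step}(1). For sets with least element $u$,
property (2) follows from Lemma~\ref{thin}(2) and the preservation of types. For
other sets it is the induction hypothesis.

If $B_0$ begins with a chop of replication $y$, take $h=\max(h_1,y)$. The first
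move of $B$ has replication at least $y$. Keep its first $y$ replicas, restrict the
rest of $B$ accordingly, and apply the induction hypothesis to this restriction.
Property (1) follows from Claims~\ref{step}(2) and~\ref{sub}, and property (2) is
inherited.
\end{proof}

\begin{theorem}\label{upper}
There is an elementary function $\bar h$ such that
$\nu_{F,g}(m)\le L^{\bar h}_{\gamma(F)}(m+1)$ for all $m\ge1$.
\end{theorem}

\begin{proof}
Put $\gamma=\gamma(F)$. Let $B_0$ be a battle on $\gamma+1$ with a $\tau$-copy of
$F$, and let $h$ be given by Lemma~\ref{embed}. We construct an $h$-rich battle $B$
on $\gamma+1$ together with a descending sequence.

The first move emits the vertex $m$. From then on we keep a time $u$, initially
$m$. The current hydra $H$ will have at most $z=u+|\gamma|$ nodes, and all emitted
vertices will be at most $u$. While $H$ is nonempty, proceed as follows.
\begin{itemize}
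\item If the head is a root, emit it as the vertex $u+1$, let $\beta_{u+1}$ be the
new hydra, and advance the time to $u+1$.
\item Otherwise chop with replication $x=h(z)$. Put $\beta_{u+i}=H[x+xz-i]$ for
$1\le i\le xz$, and advance the time to $u+xz$. The last of these ordinals is the
new hydra $H[x]$, which has at most $xz$ nodes.
\end{itemize}
The process stops at some time $N$. The battle $B$ is $h$-rich above $m-1$, and its
vertices lie in $[m,N]$. By Lemma~\ref{embed}, every $g$-regressive coloring of
$[m,N]$ contains a copy of $F$, so $\nu_{F,g}(m)\le N$.

On the other hand $\gamma>\beta_{m+1}>\dots>\beta_N$, and $|\beta_v|\le\bar h(v)$
for
\[
\bar h(v)=(v+|\gamma|)(v+|\gamma|+1)\,h(v+|\gamma|).
\]
Hence $N\le L^{\bar h}_\gamma(m+1)$.
\end{proof}

For the lower bound we use $\tau$ itself as the coloring.

\begin{theorem}\label{lower}
If $g$ is eventually at least $\rho_t$, then
$\nu_{F,g}(m)>L^{\rho_{nt}}_{\gamma(F)}(m)$ for all large $m$.
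\end{theorem}

\begin{proof}
Let $m$ be so large that $C_j(\rho_{nt}(u)+1)^j\le g(u)$ for all $u\ge m$. Let
$\gamma(F)>\beta_m>\dots>\beta_N$ be a nonempty sequence with
$|\beta_u|\le\rho_{nt}(u)$. By Claim~\ref{reach} there is a battle on $\beta_m+1$
with vertices $v_m<\dots<v_N$ such that the hydra following $v_u$ is $\beta_u$. The
battle may have other vertices, which we ignore.

For each $u$, number the initial types on $\beta_u$ of sets of at most $j$
vertices by distinct integers not exceeding $g(u)$. This is possible by
Claim~\ref{count}. For $e\su[m,N]$ with $1\le|e|\le n$ and $\min e=u$, let $c(e)$
be the number of $\tau(\{v_i:i\in e\})$.

The coloring $c$ is $g$-regressive. A copy of $F$ in $c$ would be a $\tau$-copy
whose first vertex is followed by a hydra $\beta_u<\gamma(F)$, and there is no such
copy.
\end{proof}

The two bounds differ only in the control. The next lemma shows that this
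difference is small.

\begin{lemma}\label{control}
For every $t\ge1$ and every elementary $h$ there is an elementary $E$ such that
\[
L^h_\gamma(m)\le L^{\rho_t}_{\omega^{4t}\cdot\gamma}(E(m))
\qquad\text{for all }\gamma<\eps_0\text{ and all }m .
\]
\end{lemma}

\begin{proof}
Let $T$ be large and $T\le v<2^T$, and put $i=\lfloor\lg v\rfloor$. Write $T-i$
with $2t$ digits in base $\lceil T^{1/(2t)}\rceil+1$. After it write
$2^{i+1}-1-v$ with $2t$ digits in base $\lceil2^{i/(2t)}\rceil$. Let
$\eta_{T,v}<\omega^{4t}$ have these $4t$ digits as the coefficients of
$\omega^{4t-1},\dots,\omega^0$. Then $\eta_{T,v}$ decreases strictly with $v$, and
\[
|\eta_{T,v}|\le16t^2\bigl(v^{1/(2t)}+1\bigr)\le\tfrac12v^{1/t}.
\]
Take $E(u)=2_s(u+s)$, with $s$ so large that the above holds for all $T\ge E(0)$
and that $E(u)^{1/t}\ge2(4t+1)h(u)$ for all $u$. Put $T_m=E(m)$ and
$T_{u+1}=2^{T_u}$. Then $T_u\ge E(u)$.

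Given $\gamma>\beta_m>\dots>\beta_N$ with $|\beta_u|\le h(u)$, put
\[
\beta'_v=\omega^{4t}\cdot\beta_u+\eta_{T_u,v}\qquad(T_u\le v<T_{u+1}).
\]
This sequence descends below $\omega^{4t}\cdot\gamma$. It starts at the index
$E(m)$ and ends at $T_{N+1}-1\ge N$. Since
$|\omega^{4t}\cdot\beta|\le(4t+1)|\beta|$, it satisfies $|\beta'_v|\le v^{1/t}$.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $F$ be a pattern, let $g$ be moderate, and put $\gamma=\gamma(F)$.
\begin{enumerate}
\item If all exponents in the normal form of $\gamma$ are infinite, there is an
elementary $E$ such that $\nu_{F,g}(m)\le L^{\id}_\gamma(E(m))$ and
$L^{\id}_\gamma(m)\le\nu_{F,g}(E(m))$ for all large $m$.
\item Let $i\ge1$. If $\gamma<\omega_i(\omega)$, then $\nu_{F,g}$ is bounded by a
provably total function of $I\Sigma_i$. Otherwise it eventually dominates every
such function.
\end{enumerate}
In particular, $\nu_{F,g}$ has a primitive recursive bound if and only if
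$\gamma<\omega^\omega$.
\end{corollary}

\begin{proof}
Note that $\nu=\nu_{F,g}$ is weakly increasing. In (1) we have
$\omega^{4t}\cdot\gamma=\gamma$ for every $t$, so both inequalities follow from
Theorems~\ref{upper} and~\ref{lower} and Lemma~\ref{control}.

The first half of (2) follows from Theorem~\ref{upper} and Fact~\ref{classical}.
For the second half put $\lambda=\omega_i(\omega)\le\gamma$, and take $h$ from
Fact~\ref{classical}. As $\omega^{4t}\cdot\lambda=\lambda$, Lemma~\ref{control} and
Theorem~\ref{lower} give $\nu(E(m))>L^h_\lambda(m)$ for all large $m$, where
$E(u)=2_s(u+s)$. Let $f$ be increasing and provably total in $I\Sigma_i$. If $M$ is
large and $E(m)\le M<E(m+1)$, then
\[
\nu(M)>L^h_\lambda(m)>f(E(m+1))\ge f(M).\qedhere
\]
\end{proof}

\subsection{Computing the Ordinal}

\begin{lemma}\label{computable}
The ordinal $\gamma(F)$ is computable from $F$.
\end{lemma}

\begin{proof}
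Let $F$ be a pattern on $[k]$, and let $D$ be the set of $\delta$ such that some
battle on $\delta$ has a $\tau$-copy of $F$. By Claim~\ref{mono} and
Claim~\ref{reach}, $D=\{\delta:\delta>\gamma(F)\}$.

We first show that $D$ is decidable. Suppose that a battle on $\delta$ has a
$\tau$-copy with vertex set $W$. Form a sub-battle with $K_0=\delta$, keeping at
each chop the replicas in $I_t(W)$, or any one replica if $I_t(W)$ is empty.
Forward induction gives $S_t(W)\su K_t$, so these choices are permitted and the
sub-battle contains $W$. Its replications are at most $k$, and $W$ is still a
$\tau$-copy by Claim~\ref{sub}. By K\H onig's lemma there are only finitely many
battles on $\delta$ with replications at most $k$, and we can inspect them all.

Now find some $\tau$-copy of $F$ by search, and let $\gamma$ be the hydra following
its first vertex. If $\gamma\notin D$ then $\gamma=\gamma(F)$. Otherwise a battle
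on $\gamma$ supplies a copy whose first vertex is followed by a smaller hydra, and
we repeat. The process ends because the ordinals decrease.
\end{proof}

\begin{lemma}\label{onto}
Every ordinal below $\eps_0$ is $\gamma(F)$ for some pattern $F$.
\end{lemma}

\begin{proof}
The pattern on one point has ordinal $0$. We describe two operations.

For $F$ on $[k]$, let $F^+$ be the pattern on $[k+1]$ with the equations
$\{i,i+1\}\equiv\{i,k+1\}$ for $i<k$, and $e\cup\{k+1\}\equiv e'\cup\{k+1\}$ for
each equation $e\equiv e'$ of $F$. For the coloring $\tau$, the equations of the
first kind say exactly that the vertices form a comb. A hydra which contains the
tree $\omega^\delta$ is at least $\omega^\delta$. So Lemma~\ref{comb} gives
$\gamma(F^+)=\omega^{\gamma(F)}$.

Next let $\gamma(F_1)=\omega^\alpha$ and $\gamma(F_2)=\beta$, where all exponents
in the normal form of $\beta$ are at least $\alpha$. Let $F$ consist of $F_1$
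followed by $F_2$, with the last point of $F_1$ identified with the first point of
$F_2$. We show that $\gamma(F)=\beta+\omega^\alpha$.

Take a battle on $\omega^\alpha+1$ with a $\tau$-copy of $F_1$, put the forest
$\beta$ in front of all its hydras, and stop after the last vertex of the copy. The
current hydra is at least $\beta$. By Claim~\ref{mono} we can continue with a
$\tau$-copy of $F_2$ which starts at that vertex. Hence
$\gamma(F)\le\beta+\omega^\alpha$.

Conversely, in a $\tau$-copy of $F$ the last vertex of $F_1$ is followed by a hydra
which is at least $\beta$. If the first vertex were followed by $\beta+\eta$ with
$\eta<\omega^\alpha$, all moves between these two vertices would act on $\eta$
alone. That would give $\gamma(F_1)\le\eta$, which is false.

Every nonzero ordinal below $\eps_0$ has the form $\beta+\omega^\alpha$ as above,
with $\alpha$ and $\beta$ of smaller norm. Induction on the norm finishes the
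proof.
\end{proof}

\begin{lemma}\label{cliques}
Write $\gamma^n_k=\gamma(K^n_k)$. Then
\begin{enumerate}
\item $\gamma^2_k=\omega^{k-2}$ for $k\ge2$;
\item $\gamma^3_k=\omega^{\gamma^2_{k-2}}$ for $k\ge4$;
\item $\gamma^n_k=\omega^{\gamma^{n-1}_{k-1}}$ for $n\ge4$ and $k\ge n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{comb}, a comb on $k$ vertices is a $\tau$-copy of $K^n_k$ if and only
if its heads $\lambda_1,\dots,\lambda_{k-1}$ form a $\tau$-copy of
$K^{n-1}_{k-1}$. So it is enough to see how close to a comb a $\tau$-copy
$w_1<\dots<w_k$ of $K^n_k$ must be.

Let $i\le k-n$. There are at least two runs of $n-1$ consecutive vertices among
$w_{i+1},\dots,w_k$, and all these runs have the same type just after $w_i$.
Comparing each run with the next, position by position, we obtain:
\begin{equation}\label{eq:root}
\text{for $i\le k-n$, the vertices $w_{i+1},\dots,w_k$ descend from one tree of the
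hydra following $w_i$.}
\end{equation}

(1) For $n=2$, statement \eqref{eq:root} says that the copy is a comb. The pattern
$K^1_{k-1}$ imposes no condition on its $k-1$ vertices, so its ordinal is $k-2$.

(2) For $n=3$, statement \eqref{eq:root} shows that $w_1,\dots,w_{k-2},w_k$ is a
comb. It is a $\tau$-copy of $K^3_{k-1}$, so its exponent is at least
$\gamma^2_{k-2}$. This is the lower bound.

For the upper bound take a $\tau$-copy $\lambda_1,\dots,\lambda_{k-2}$ of
$K^2_{k-2}$ whose first vertex is followed by $\gamma^2_{k-2}$. Carry out the
converse construction of Lemma~\ref{comb}, but use replication $3$ at
$\lambda_{k-2}$ and play out the two later replicas. This produces
$w_1<\dots<w_k$. For $i\le k-3$ and $i<a<b$, the head which separates $w_a$ from
$w_b$ is $\lambda_{\min(a,k-2)}$. The type of $\{w_a,w_b\}$ just after $w_i$ is
determined by the root from which this head descends in the hydra following
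$\lambda_i$. That root does not depend on $a$. So we have a $\tau$-copy of $K^3_k$.

(3) Call a triple of vertices $a<b<c$ \emph{sharp} if $b$ and $c$ descend from one
tree of the hydra following $a$. The records of a set show which of its triples are
sharp. By \eqref{eq:root} with $i=1,2$, the triples $w_1,w_2,w_3$ and
$w_2,w_3,w_4$ are sharp. Compare the runs of $n-1\ge3$ consecutive vertices among
$w_2,\dots,w_k$ as before. It follows that every triple of consecutive vertices is
sharp. Backward induction on $i$ now shows that $w_{i+1},\dots,w_k$ descend from
one tree of the hydra following $w_i$, for every $i<k$. Thus the copy is a comb.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequalities are Theorems~\ref{upper} and~\ref{lower}. The map $\gamma$ is
computable and onto by Lemmas~\ref{computable} and~\ref{onto}. For $n\ge3$ and
$k\ge n+2$, Lemma~\ref{cliques} gives
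\[
\gamma^n_k=\omega_{n-3}\bigl(\gamma^3_{k-n+3}\bigr)
=\omega_{n-2}\bigl(\gamma^2_{k-n+1}\bigr)=\omega_{n-1}(k-n-1).\qedhere
\]
\end{proof}

The ordinal need not reflect the density of the pattern. For instance, the $k-2$
equations $\{i,i+1\}\equiv\{i,i+2\}$ say that all consecutive triples are sharp.
They force a comb, and so they have the same ordinal $\omega^{k-2}$ as the whole of
$K^2_k$.

\subsection{Homogeneity}

As in \cite{ko}, write $N\to(k)_g$ if every $g$-regressive coloring of the pairs
from $\{0,\dots,N-1\}$ is constant on the pairs of some $k$-element set. We use the
following theorem of Yang and Mao \cite[Theorem 1.1]{ym}. A bound of this order for
$k=3$ was first obtained in \cite{oai}.

\begin{fact}\label{yangmao}
For all $r\ge2$ and $k\ge3$, the pairs of some set of size at least $r^{rk/80}$ can
be colored with $r$ colors so that no $k$-element set is homogeneous.
\end{fact}

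\begin{theorem}
Let $g$ be weakly increasing. Then $(\forall k)(\exists N)\,N\to(k)_g$ holds if and
only if
\[
\liminf_{u\to\infty}\frac{g(u)\lg\lg u}{\lg u}=0 .
\]
\end{theorem}

\begin{proof}
The ``if'' direction is the argument of \cite{ko}. Given $k$, choose a large $N$
with $g(N)\le\lg N/(2k\lg\lg N)$, and put $r=g(N)+1$. A $g$-regressive coloring
below $N$ has at most $r$ colors, and $r^{rk}\le N$. The usual bound in Ramsey's
theorem gives a homogeneous set of size $k$.

Conversely, suppose that $g(u)\ge\eps\lg u/\lg\lg u$ for all large $u$, where
$\eps>0$. Let
\[
u_i=2^{2^i},\qquad J_i=[u_i,u_{i+1}-1],\qquad r_i=\lfloor\eps2^{i-1}/i\rfloor,
\]
and fix an integer $k>\max(2,320/\eps)$. Since $r_i\lg r_i\sim\eps2^{i-1}$, there
is $i_0$ such that for all $i\ge i_0$ we have $g\ge2r_i\ge2i+1$ on $J_i$ and
$r_i^{r_ik/80}\ge u_{i+1}$.

For $i\ge i_0$, use Fact~\ref{yangmao} to color the pairs inside $J_i$ with the
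colors $0,2,\dots,2r_i-2$ and with no homogeneous set of size $k$. Give the color
$2i+1$ to every pair whose smaller member is in $J_i$ and whose larger member is
not. Give the color $0$ to pairs whose smaller member is less than $u_{i_0}$. This
coloring is $g$-regressive.

Consider a homogeneous set whose members are all at least $u_{i_0}$. If its color
is even, it lies in one interval $J_i$ and has fewer than $k$ members. If its color
is odd, it has at most two members. So no homogeneous set has size $u_{i_0}+k$.
\end{proof}

\end{document}
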